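\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\pom}{\partial\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Bad}{\mathsf{Bad}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the weak local John condition]{Harmonic measure and quantitative connectivity: a short proof of the weak local John condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


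\begin{abstract}
We give a short, self-contained proof of a theorem of Azzam, Mourgoglou and Tolsa: an open subset of $\R^{n+1}$, $n\geq2$, whose boundary is $n$-AD-regular and whose harmonic measure is in weak-$A_\infty$ satisfies the weak local John condition. The required carrot curves are obtained by pushing Brownian paths away from the boundary along the gradient of a smooth distance function. The proof does not use uniform rectifiability, corona decompositions or the Alt--Caffarelli--Friedman formula, and it needs no corkscrew condition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The weak-$A_\infty$ condition says, in a scale invariant way, that harmonic measure gives little mass to sets of small surface measure. Azzam, Mourgoglou and Tolsa \cite{AMT} discovered that this condition forces every interior point to be connected, by non-tangential curves, to a big piece of the nearby boundary. The purpose of this paper is to give a short proof of their theorem.

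We begin with the definitions. A closed set $E\subset\R^{n+1}$ with more than one point is {\it $n$-AD-regular}, with constant $C_0$, when
$$C_0^{-1}r^n\leq \HH^n(E\cap B(x,r))\leq C_0\,r^n\quad\text{ whenever $x\in E$ and $0<r\leq\diam(E)$.}$$
Consider an open set $\Omega\subset\R^{n+1}$ with such a boundary. Write $\mu=\HH^n|_{\pom}$ and $\delta(x)=\dist(x,\pom)$, and let $\omega^p$ be the harmonic measure with pole $p\in\Omega$. Harmonic measure is {\it in weak-$A_\infty$} when to each $\ve_0\in(0,1)$ there corresponds $\delta_0\in(0,1)$ such that
\begin{equation}\label{eqwa}
\mu(E)\leq\delta_0\,\mu(B)\quad\Longrightarrow\quad \omega^p(E)\leq \ve_0\,\omega^p(2B)
\end{equation}
for all balls $B$ centered on $\pom$, all Borel sets $E\subset B\cap\pom$ and all $p\in\Omega\setminus 4B$. This condition governs the solvability of the Dirichlet problem with data in $L^q$ for some finite $q$; see \cite{HL,AHMMT}.

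The stronger $A_\infty$ condition was established for Lipschitz domains by Dahlberg \cite{Dah}, and for chord-arc domains by David and Jerison \cite{DJ} and by Semmes \cite{Sem}. Azzam \cite{Azz} later characterized it geometrically. Bennewitz and Lewis \cite{BL} obtained the weak-$A_\infty$ condition in domains where harmonic measure need not be doubling. In the opposite direction, suppose that $\Omega$ satisfies the corkscrew condition, that is, $\Omega\cap B(x,r)$ contains a ball of radius comparable to $r$ for all $x\in\pom$ and $r<\diam(\pom)$. Then weak-$A_\infty$ implies that $\pom$ is uniformly rectifiable in the sense of David and Semmes \cite{DS}. This was shown by Hofmann, Le, Martell and Nystr\"om \cite{HLMN}, and by a different method by Mourgoglou and Tolsa \cite{MT}. By an example of Bishop and Jones \cite{BJ}, the converse fails without some form of connectivity.

The right notion of connectivity was found by Hofmann and Martell \cite{HM}. A {\it $\lambda$-carrot curve} from $x\in\Omega$ to $y\in\pom$ is an arc $\gamma\subset\Omega\cup\{y\}$ joining these points such that
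$$\delta(z)\geq\lambda\,\HH^1(\gamma(y,z))\quad\text{ for every $z\in\gamma$},$$
where $\gamma(y,z)$ denotes the subarc from $y$ to $z$. The {\it weak local John condition}, with parameters $\lambda,\theta\in(0,1)$ and $N\geq2$, asks that each $x\in\Omega$ be joined by $\lambda$-carrot curves to all the points of some Borel set $G\subset\pom\cap B(x,N\delta(x))$ with $\mu(G)\geq\theta\,\mu(B(x,N\delta(x)))$. Hofmann and Martell proved that this condition and uniform rectifiability together imply weak-$A_\infty$. Its necessity is the main result of \cite{AMT}, and it is the theorem we prove here.

\begin{theorem}\label{teo1}
Suppose that $n\geq2$, that the boundary of the open set $\Omega\subset\R^{n+1}$ is $n$-AD-regular, and that harmonic measure is in weak-$A_\infty$. Then the weak local John condition holds, with parameters depending only on $n$, $C_0$ and the constants in \eqref{eqwa}.
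\end{theorem}

The papers \cite{HM} and \cite{AMT} were merged into \cite{AHMMT}, which contains the resulting geometric characterization of weak-$A_\infty$. See \cite{Tol} for a survey and \cite{Cap} for a recent weakening of the connectivity condition in that characterization. To our knowledge, the argument of \cite{AMT,AHMMT} is the only earlier proof of Theorem \ref{teo1}. It starts from the uniform rectifiability of $\pom$ and builds a corona decomposition. It then constructs Harnack chains inside the trees, by means of a second stopping time and fine estimates for the Green function, and passes from one tree to the next with the Alt--Caffarelli--Friedman formula \cite{ACF}.

We have stated Theorem \ref{teo1} as in \cite{AMT}, without the corkscrew condition. The published version \cite{AHMMT}, which also covers $n=1$, adds this condition; without it $\pom$ need not be uniformly rectifiable (see \cite[Appendix A]{AHMMT}). Our proof does not pass through uniform rectifiability, and so it gives the original statement. It relies only on textbook facts about Brownian motion and the Green function.

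The idea is the following. Fix a pole $p$ and a big piece $F$ of $\pom$ on which the density of $\omega^p$ is bounded above and below at all scales. A Brownian path $X$ starting at $p$ ends in $F$ with definite probability. It is not a carrot curve, since it often comes very close to $\pom$ while it still has far to go. To repair it, we move each point $X_t$ along the gradient of a smooth distance $D\approx\delta$, for a time equal to the diameter of the rest of the path. This can only fail if the flow gets stuck, at a much smaller scale, near a point where $\nabla D$ is small. The Key Lemma \ref{keylemma} covers all such points by balls whose radii satisfy $\sum_ir_i^n\leq C$. The probability that $X$ comes near the $i$-th ball and afterwards travels a distance $Mr_i$ is at most $CM^{-\alpha}r_i^n$. Summing over $i$, we find that most paths can be repaired.

The Key Lemma comes from two integrations by parts and one compactness argument, the Geometric Lemma \ref{lemgeom}. The first integration by parts shows that at most places and scales $\pom$ resembles one hyperplane or two parallel ones. The second shows that the case of two hyperplanes is rare. Near a single hyperplane, $\nabla D$ is not small.

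Several ingredients are borrowed. The reduction to one pole and to the set $F$ is the same as in \cite{AMT}. The estimate for the second derivatives of the Green function, and its use to find half-spaces, go back to Lewis and Vogel \cite{LV} and to \cite{HLMN}. The second integration by parts uses the classical tensor behind Rellich's identity. The function $D$ was introduced by David, Feneuil and Mayboroda \cite{DFM}, and its gradient was related to the flatness of the boundary by David, Engelstein and Mayboroda \cite{DEM}. Deforming sets along a distance function in the absence of critical points is a familiar device in Riemannian geometry \cite{GS}. Finally, Lemma \ref{lempaths}(c) is similar in spirit to the comparisons of harmonic measure with that of a subdomain in \cite{AAM}. What appears to be new is the deformation of Brownian paths into carrot curves, and the cancellation argument that rules out two hyperplanes.

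% ***************************************************************************

\section{Preliminaries}

Throughout, $n\geq 2$ and $\Omega\subset\R^{n+1}$ is open with $n$-AD-regular boundary. The notation $a\lesssim b$ means $a\leq Cb$, and $a\approx b$ means that also $b\lesssim a$. In this section the constants depend only on $n$ and $C_0$, unless we indicate otherwise. Note that $\mu(B(x,r))\lesssim r^n$ for all $x\in\R^{n+1}$ and $r>0$. The Lebesgue measure of a set $E$ is denoted by $|E|$.

\subsection{Harmonic measure and Brownian motion}

For the standard facts recalled here, see \cite{AG}, \cite{MP} and \cite[Section 3]{HLMN}. Under $\PP^x$, $x\in\overline\Omega$, let $X$ be a Brownian motion starting at $x$, and let $\tau=\inf\{t\geq0:X_t\in\pom\}$. By Kakutani's theorem,
$$\omega^x(E)=\PP^x(\tau<\infty,\ X_\tau\in E).$$
When $\tau<\infty$, we set
$$\rho(t)=\diam X([t,\tau]),\qquad 0\leq t\leq\tau.$$
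This function is continuous and non-increasing, and $\rho(\tau)=0$.

Let $g$ be the Green function of $\Omega$ with pole $p$, extended by zero outside $\Omega$. By Wiener's criterion all the points of $\pom$ are regular. So in $\R^{n+1}\setminus\{p\}$ the function $g$ is non-negative, continuous and subharmonic, with $\Delta g=\omega^p$. Since $g$ vanishes on $\pom$, Jensen's formula reads
\begin{equation}\label{eqjensen}
\frac1{r^n}\int_{\partial B(y,r)}g\,d\HH^n=c_n\int_0^r\frac{\omega^p(B(y,s))}{s^n}\,ds\quad\text{ for $y\in\pom$, $0<r<\delta(p)$.}
\end{equation}

The next two lemmas are well-known forms of Bourgain's estimate \cite{Bou} and of H\"older decay at the boundary. We include their short proofs.

\begin{lemma}\label{lembourgain}
There are $K\geq2$ and $c_1\in(0,1)$ with the following property. If $\xi\in\pom$, $0<r\leq\diam(\pom)$ and $x\in\overline\Omega\cap\overline B(\xi,r)$, then with $\PP^x$-probability at least $c_1$ the path $X$ reaches $\pom$ before it leaves $B(\xi,Kr)$.
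\end{lemma}

\begin{proof}
The function $h(z)=r^{-1}\int_{B(\xi,r)}|z-y|^{1-n}\,d\mu(y)$ is continuous in $\R^{n+1}$ and harmonic off $\pom$. By AD-regularity, $h\lesssim1$ everywhere, $h(x)\gtrsim1$, and $h\lesssim K^{1-n}$ on $\partial B(\xi,Kr)$. If $q$ is the probability in question, optional stopping gives $1\lesssim q+K^{1-n}$. Now take $K$ large.
\end{proof}

\begin{lemma}\label{lemdecay}
There is $\alpha>0$ such that, for all $x\in\overline\Omega$ and $R>0$,
$$\PP^x\bigl(\tau<\infty,\ \rho(0)\geq R\bigr)\lesssim\bigl(\delta(x)/R\bigr)^\alpha.$$
\end{lemma}

\begin{proof}
We may assume that $0<\delta(x)\leq R/100$. Let $\xi\in\pom$ be a point nearest to $x$, and let $s=(\delta(x)R)^{1/2}$. On the event under consideration, $X$ reaches $\partial B(\xi,R/2)$ no later than $\tau$.

If $s\leq\diam(\pom)$, we apply Lemma \ref{lembourgain} and the strong Markov property with the radii $\delta(x),K\delta(x),K^2\delta(x),\dots$ Thus $X$ leaves $B(\xi,s)$ before time $\tau$ with probability at most $(1-c_1)^m$, where $m=\lfloor\log_K(s/\delta(x))\rfloor$. If $s>\diam(\pom)$, then $\pom\subset B(\xi,s)$, and $X$ returns to this ball from $\partial B(\xi,R/2)$ with probability $(2s/R)^{n-1}$. Since $\delta(x)/s=s/R=(\delta(x)/R)^{1/2}$, the lemma follows in both cases.
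\end{proof}

\subsection{Carrot curves}

For $x\in\Omega$ and $\lambda\in(0,1)$, let $\Con(x,\lambda)$ be the set of points $y\in\pom$ for which there is a $1$-Lipschitz map $\gamma:[0,\ell]\to\overline\Omega$ with
\begin{equation}\label{eqcarrot}
\gamma(0)=y,\qquad\gamma(\ell)=x,\qquad\delta(\gamma(s))\geq\lambda s\quad\text{for all $s\in[0,\ell]$.}
\end{equation}
Necessarily $\ell\leq\delta(x)/\lambda$. So, by the Arzel\`a--Ascoli theorem, $\Con(x,\lambda)$ is compact, and for each of its points there is such a map with $\ell$ minimal. A minimal map is injective, because cutting out a loop preserves \eqref{eqcarrot}. Hence every point of $\Con(x,\lambda)$ is joined to $x$ by a $\lambda$-carrot curve.

As observed by Martio and Sarvas \cite{MS}, lengths may be replaced by diameters in conditions of this kind.

\begin{lemma}\label{lemdiam}
Let $\beta:[a,b]\to\overline\Omega$ be a continuous path from $x\in\Omega$ to $y\in\pom$. If $\diam\beta([t,b])\leq J\,\delta(\beta(t))$ for all $t$, then $y\in\Con(x,\lambda)$ for some $\lambda=\lambda(n,J)\in(0,1)$.
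\end{lemma}

\begin{proof}
Let $h_k=2^{-k}\diam\beta([a,b])$, and choose $a=t_0<t_1<\dots$ with $\diam\beta([t_k,b])=h_k$. The connected set $\beta([t_k,t_{k+1}])$ has diameter at most $h_k$, and $\delta\geq h_k/(2J)$ on it. Cover it by at most $C(n,J)$ balls of radius $h_k/(4J)$ centered on it. The union of these balls contains a polygonal line from $\beta(t_k)$ to $\beta(t_{k+1})$ of length at most $C'(n,J)\,h_k$, and $\delta\geq h_k/(4J)$ on this line. Together, these lines form a path from $x$ to $y$. The length that remains after any point of the $k$-th line is at most $2C'(n,J)\,h_k$. So the arc-length parametrization starting at $y$ satisfies \eqref{eqcarrot}.
\end{proof}

\subsection{The Main Lemma}

Theorem \ref{teo1} is a consequence of the following statement, which involves a single pole and makes no reference to weak-$A_\infty$.

\begin{mlemma}\label{mainlemma}
Let $p\in\Omega$ satisfy $\delta(p)=1\leq\diam(\pom)$, and let $\Lambda\geq1$. Let $F\subset\pom\cap B(p,\Lambda)$ be a non-empty compact set such that
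\begin{equation}\label{eqdens}
\Lambda^{-1}r^n\leq\omega^p(B(y,r))\leq\Lambda\,r^n\quad\text{ for all $y\in F$ and $0<r\leq1$.}
\end{equation}
Then for every $\eta>0$ there is $\lambda=\lambda(n,C_0,\Lambda,\eta)\in(0,1)$ such that
$$\omega^p\bigl(F\setminus\Con(p,\lambda)\bigr)\leq\eta.$$
\end{mlemma}

\begin{proof}[\bf Proof of Theorem \ref{teo1} from the Main Lemma]
Given $x\in\Omega$, let $\xi\in\pom$ be a nearest point, and take $p$ in the segment $[x,\xi]$ with $|p-\xi|=\min(\delta(x),\diam(\pom))$. After a dilation, $|p-\xi|=\delta(p)=1$. By Lemma \ref{lembourgain}, $\omega^p(B(\xi,K))\geq c_1$. So some ball $B$ of radius $1/5$ centered on $\pom\cap B(\xi,K)$ satisfies $\omega^p(B)\geq c_2$, where $c_2=c_2(n,C_0)>0$. Notice that $p\notin4B$.

Let $E_1$ and $E_2$ be the sets of points $y\in B\cap\pom$ at which the upper and the lower bound in \eqref{eqdens}, respectively, fail for some $r\in(0,1]$. We apply the $5r$-covering theorem to the corresponding balls $B(y,r)$ in the first case, and to the balls $B(y,r/5)$ in the second. This gives
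\begin{align*}
\mu(E_1)&\lesssim\sum_i r_i^n\leq\Lambda^{-1}\sum_i\omega^p(B(y_i,r_i))\leq\Lambda^{-1},\\
\omega^p(E_2)&\leq\Lambda^{-1}\sum_k r_k^n\lesssim\Lambda^{-1}\sum_k\mu(B(y_k,r_k/5))\lesssim\Lambda^{-1}.
\end{align*}
Using \eqref{eqwa} with $\ve_0=c_2/4$, we can fix $\Lambda\geq K+2$ so large that $\omega^p(E_1\cup E_2)\leq c_2/2$. Choose a compact set $F\subset B\cap\pom\setminus(E_1\cup E_2)$ with $\omega^p(F)\geq c_2/3$. By the Main Lemma with $\eta=c_2/6$, the compact set $G=F\cap\Con(p,\lambda)$ satisfies $\omega^p(G)\geq c_2/6$. The upper bound in \eqref{eqdens} and the definition of Hausdorff measure give $\omega^p(G)\lesssim\Lambda\,\mu(G)$. Thus $\mu(G)\gtrsim\Lambda^{-1}$.

With $N=K+2$, we have $G\subset B(x,N\delta(x))$ and
$$\mu(B(x,N\delta(x)))\lesssim\min(\delta(x),\diam(\pom))^n=1.$$
Finally, $\delta(z)=1+|z-p|$ for $z\in[p,x]$. Hence a map that ends at $p$ and satisfies \eqref{eqcarrot} still does so when it is continued along this segment with unit speed. Therefore $G\subset\Con(x,\lambda)$.
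\end{proof}

% ***************************************************************************

\section{The bad set and the Key Lemma}

For the rest of the paper, $p$, $\Lambda$ and $F$ are as in the Main Lemma, and constants may also depend on $\Lambda$. We set
$$d(x)=\dist(x,F),$$
so that $\delta\leq d$ in $\R^{n+1}$ and $1\leq d(p)\leq\Lambda$.

\subsection{The smooth distance}

For $x\notin\pom$, let
$$D(x)=\left(\int\frac{d\mu(y)}{|x-y|^{n+1}}\right)^{-1}.$$
This function is smooth, and
\begin{equation}\label{eqgradD}
\nabla D(x)=(n+1)\,D(x)^2\int\frac{x-y}{|x-y|^{n+3}}\,d\mu(y).
\end{equation}
Moreover,
\begin{equation}\label{eqD}
D\gtrsim\delta,\qquad\text{and}\qquad D\leq C(R)\,\delta\quad\text{in $\{0<\delta\leq R\}$.}
\end{equation}
For the first estimate, split the integral into dyadic annuli centered at $x$. For the second, integrate only over the ball of radius $\min(\delta(x),1)$ centered at a point of $\pom$ nearest to $x$.

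\subsection{The Key Lemma}

A point is bad if it lies outside a sawtooth region above $F$, or if it is an almost critical point of $D$. Precisely, for $L\geq1$ we define
$$S=\bigl\{x\notin F:\delta(x)\leq\tfrac12d(x)\bigr\},\qquad \Bad_L=S\cup\bigl\{x\notin\pom:|\nabla D(x)|\leq1/L\bigr\}.$$

\begin{lemma}[Key Lemma]\label{keylemma}
There is $L=L(n,C_0,\Lambda)\geq1$ such that, for every $R\geq1$, the set $\Bad_L\cap\{d\leq R\}$ can be covered by countably many balls $B(x_i,r_i/2)$ with
$$r_i=d(x_i)>0\qquad\text{and}\qquad\sum_ir_i^n\leq C(R).$$
\end{lemma}

The proof occupies the rest of this section and Sections \ref{secgeom} and \ref{seckey}. Section \ref{secmain} uses only the statement and \eqref{eqD}, and may be read first.

\subsection{Three integrable functions}

Let $g$ be the Green function with pole $p$. By \eqref{eqjensen} and \eqref{eqdens}, the mean of $g$ over $\partial B(y,r)$ is comparable to $r$ when $y\in F$ and $0<r<1$. Consequently,
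\begin{equation}\label{eqg}
\max_{\overline B(y,r)}g\gtrsim r\quad\text{if $y\in F$, $0<r<1$,}\qquad\quad g(x)\lesssim d(x)\quad\text{if $d(x)<\tfrac12$.}
\end{equation}
The second estimate follows from the sub-mean value inequality on $B(x,d(x))$, since this ball is contained in $B(y,2d(x))$ for some $y\in F$. Interior estimates for harmonic functions in $B(x,d(x)/4)$ now give
\begin{equation}\label{eqdg}
|\nabla g|+g\,|\nabla^2g|\lesssim1\quad\text{ in }U:=\bigl\{0<d\leq\tfrac14,\ \delta\geq\tfrac14d\bigr\}.
\end{equation}
Off $\pom\cup\{p\}$, consider the vector field and the symmetric matrix field
$$V=g\,\nabla|\nabla g|^2-|\nabla g|^2\,\nabla g,\qquad T=2\,\nabla g\otimes\nabla g-|\nabla g|^2\,\mathrm{Id}.$$
By \eqref{eqdg}, $|V|+|T|\lesssim1$ in $U$. Since $g$ is harmonic,
\begin{equation}\label{eqdiv}
\dv V=2\,g\,|\nabla^2g|^2,\qquad\dv T=0,
\end{equation}
where the divergence of a matrix is taken row by row.

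Let $\psi(t)=\min(1,(t-1)^+)$, and define the cutoff
$$\vphi=\psi\Bigl(\frac{4\delta}d\Bigr)\,\psi\Bigl(\frac1{4d}\Bigr)\quad\text{off $F$},\qquad\vphi=0\quad\text{on $F$.}$$
It vanishes outside $U$ and equals $1$ in $\{0<d\leq1/8\}\setminus S$. Products with $\vphi$ are understood to be zero outside $U$. Denote by $P_t$ the heat semigroup in $\R^{n+1}$, that is, convolution with $(4\pi t)^{-(n+1)/2}\exp(-|x|^2/4t)$, and put
$$v_t=\dv P_t(\vphi T),\qquad t>0.$$
We define $w=w_1+w_2+w_3$, where
$$w_1=\frac{\chi_{S\cap\{d\leq1\}}}d,\qquad w_2=\vphi\,g\,|\nabla^2g|^2,\qquad w_3=\sum_{t\in\{2^k:\,k\in\Z\}}\bigl(P_t|v_t|-|P_tv_t|\bigr).$$
Every term of the last sum is non-negative. It measures the cancellation that occurs when $v_t$ is averaged at the scale $\sqrt t$.

\begin{lemma}\label{lemw}
We have $\int_{\R^{n+1}}w\,dx\lesssim1$.
\end{lemma}

\begin{proof}
If $x\in S$ and $d(x)\leq1$, then $\mu(B(x,\frac34d(x)))\gtrsim d(x)^n$. Every $y$ in this ball satisfies $\frac14d(x)\leq d(y)\leq2d(x)$, and hence $|x-y|<3d(y)$. By Fubini's theorem,
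$$\int w_1\,dx\lesssim\int_{\{0<d\leq2\}}\frac{|B(y,3d(y))|}{d(y)^{n+1}}\,d\mu(y)\lesssim\mu(\{d\leq2\})\lesssim1.$$
In the same way, $\mu(B(x,2r))\gtrsim r^n$ if $d(x)\leq r\leq1$, and so
$$|\{d\leq r\}|\lesssim r^{-n}\int_{\{d\leq3\}}|B(y,2r)|\,d\mu(y)\lesssim r\quad\text{ for $0<r\leq1$.}$$

For $0<\ve<1/2$, let $\vphi_\ve=\vphi\,\psi(d/\ve)$. These functions are Lipschitz, their supports are compact subsets of $U$, and they increase to $\vphi$ as $\ve\to0$. Since
$$|\nabla\vphi_\ve|\lesssim w_1+\chi_{\{d\leq1\}}+\ve^{-1}\chi_{\{d\leq2\ve\}}\quad\text{a.e.,}$$
the two estimates above yield $\int|\nabla\vphi_\ve|\,dx\lesssim1$. From \eqref{eqdiv} we get
$$2\int\vphi_\ve\,g\,|\nabla^2g|^2\,dx=-\int V\cdot\nabla\vphi_\ve\,dx\lesssim1$$
and
$$\|\dv P_t(\vphi_\ve T)\|_{L^1}=\|P_t(T\,\nabla\vphi_\ve)\|_{L^1}\lesssim1.$$
As $\ve\to0$, $\dv P_t(\vphi_\ve T)$ converges pointwise to $v_t$. So Fatou's lemma gives $\int w_2\,dx\lesssim1$ and $\sup_{t>0}\|v_t\|_{L^1}\lesssim1$. Finally, $P_t$ preserves integrals and $P_tv_t=v_{2t}$. Thus the integral of $w_3$ is a telescoping sum:
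\[
\int w_3\,dx=\sum_{k\in\Z}\bigl(\|v_{2^k}\|_{L^1}-\|v_{2^{k+1}}\|_{L^1}\bigr)\leq\sup_{t>0}\|v_t\|_{L^1}\lesssim1.\qedhere
\]
\end{proof}

% ***************************************************************************

\section{The geometric lemma}\label{secgeom}

We now show that each bad point near $F$ uses up a definite amount of the integral of $w$. For $x\notin F$, let
$$W_L(x)=\bigl\{z\in\R^{n+1}:|z-x|\leq L\,d(x),\ d(z)\geq d(x)/L\bigr\}.$$

\begin{lemma}[Geometric Lemma]\label{lemgeom}
There is $L=L(n,C_0,\Lambda)\geq1$ such that every $x\in\Bad_L$ with $d(x)\leq1/L$ satisfies
$$\int_{W_L(x)}w\,dz\geq\frac{d(x)^n}L.$$
\end{lemma}

\begin{proof}
Suppose not. Then for each integer $j\geq1$ there are $\Omega$, $p$, $F$ as in the Main Lemma, depending on $j$ but with the same $n$, $C_0$, $\Lambda$, and a point $x_j$ for which the statement fails with $L=j$. Let $s_j$ be the integer power of $2$ with $s_j\leq d(x_j)<2s_j$, so that $s_j\to0$. In the variable $z=(x-x_j)/s_j$, denote the images of $\pom$, $F$, $S$ by $E_j$, $F_j$, $S_j$, let $\mu_j=\HH^n|_{E_j}$, and set
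\begin{gather*}
(\delta_j,d_j,D_j,g_j)(z)=s_j^{-1}(\delta,d,D,g)(x),\\
(\vphi_j,T_j)(z)=(\vphi,T)(x),\qquad w^j(z)=s_j\,w(x).
\end{gather*}
The formulas and estimates \eqref{eqgradD}--\eqref{eqdg}, and the definitions of $T$, $\vphi$ and $w$, keep their form in the new variable, except that the unit length is replaced by $1/s_j\to\infty$. (For $w_3$ we use that $s_j^2$ is a power of $2$.) The poles tend to infinity, $1\leq d_j(0)<2$, and
\begin{equation}\label{eqbad}
\delta_j(0)\leq\tfrac12d_j(0)\qquad\text{or}\qquad|\nabla D_j(0)|\leq1/j.
\end{equation}

Passing to a subsequence, we may assume that $d_j$ and $\delta_j$ converge locally uniformly to the distance functions $d_\infty$ and $\delta_\infty$ of non-empty closed sets $F_\infty\subset E_\infty$, and that $\mu_j$ converges weakly to a measure $\mu_\infty$. By AD-regularity, $\supp\mu_\infty=E_\infty$. The integral of $w^j$ over $\{|z|\leq j,\ d_j\geq2/j\}$ is at most $2^n/j$, and so
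\begin{equation}\label{eqsmall}
\int_Qw^j\,dz\to0\quad\text{ for every compact set $Q\subset\R^{n+1}\setminus F_\infty$.}
\end{equation}
We use $w_1$, $w_2$ and $w_3$ in turn to show that $E_\infty$ is a hyperplane.

\medskip
\noindent{\bf 1.} {\it We have $E_\infty=F_\infty$.}
Suppose that $z\in E_\infty\setminus F_\infty$, and let $r=d_\infty(z)/10$. For large $j$, the ball $\overline B(z,r)$ is contained in $S_j$, and $w^j\geq1/d_j\geq1/(12r)$ on it. This contradicts \eqref{eqsmall}.

Thus $\delta_\infty=d_\infty$. It follows that, near any given compact subset of $\R^{n+1}\setminus F_\infty$, the function $g_j$ is harmonic and $\vphi_j=1$ for all large $j$.

\medskip
\noindent{\bf 2.} {\it The set $F_\infty$ consists of one hyperplane or of two parallel ones.}
On each bounded set we have $0\leq g_j\lesssim d_j$ for large $j$, by \eqref{eqg}. So a further subsequence of $g_j$ converges, with all derivatives, locally uniformly off $F_\infty$ to a harmonic function $u\geq0$. Put $u=0$ on $F_\infty$. The same bound shows that $u$ is continuous and that $g_j\to u$ locally uniformly in $\R^{n+1}$. The first estimate in \eqref{eqg} gives $\max_{\overline B(y,r)}u\gtrsim r$ for all $y\in F_\infty$ and $r>0$. Hence $F_\infty\subset\partial\{u>0\}$. The opposite inclusion holds by the minimum principle, and so
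$$F_\infty=\partial\{u>0\}.$$

By \eqref{eqsmall} and the definition of $w_2$, we have $u\,|\nabla^2u|^2=0$ off $F_\infty$. So on each component $O$ of $\{u>0\}$ the function $u$ agrees with an affine function $f$. Since $f=u=0$ on $\partial O$, the set $O$ is both open and closed in the connected set $\{f>0\}$, and therefore $O=\{f>0\}$. As $O$ does not meet $F_\infty$, it is a half-space. Two disjoint half-spaces have opposite normals, so there are at most two components, and their boundaries are parallel or equal.

\medskip
\noindent{\bf 3.} {\it There is only one hyperplane.}
Otherwise there are a unit vector $e$ and numbers $a,b>0$, $h_2<h_1$, such that
$$u(z)=a\,(z\cdot e-h_1)^++b\,(h_2-z\cdot e)^+.$$
The matrices $\vphi_jT_j$ are uniformly bounded in $\R^{n+1}$, and off the two hyperplanes they converge to
$$T_\infty=\bigl(a^2\chi_{\{z\cdot e>h_1\}}+b^2\chi_{\{z\cdot e<h_2\}}\bigr)\,(2\,e\otimes e-\mathrm{Id}).$$
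By dominated convergence, the vector fields $v^j=\dv P_1(\vphi_jT_j)$ converge pointwise and boundedly to
$$v(z)=\dv P_1T_\infty(z)=\bigl(a^2\,\Gamma(z\cdot e-h_1)-b^2\,\Gamma(z\cdot e-h_2)\bigr)\,e,$$
where $\Gamma(s)=(4\pi)^{-1/2}\exp(-s^2/4)$. Because $h_1\neq h_2$, the quotient $\Gamma(s-h_1)/\Gamma(s-h_2)$ takes every positive value. So $v\cdot e$ changes sign, and $P_1|v|-|P_1v|>0$ everywhere. On the other hand, the term $t=1$ of the sum defining $w_3$ gives
$$w^j\geq P_1|v^j|-|P_1v^j|\longrightarrow P_1|v|-|P_1v|.$$
By Fatou's lemma, this contradicts \eqref{eqsmall}.

\medskip
\noindent{\bf 4.} {\it Conclusion.}
We now know that $E_\infty=F_\infty=\{y:y\cdot e=h\}$ for some unit vector $e$, with $h=d_\infty(0)\geq1$. For large $j$ we have $\delta_j(0)>\frac12d_j(0)\geq\frac12$, and so $D_j(0)\gtrsim1$ by \eqref{eqD}. Then \eqref{eqgradD} gives
$$|\nabla D_j(0)|\gtrsim\int\frac{y\cdot e}{|y|^{n+3}}\,d\mu_j(y)\longrightarrow h\int\frac{d\mu_\infty(y)}{|y|^{n+3}}>0.$$
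Here the integrals converge because $\mu_j(B(0,\frac12))=0$ and the region $|y|>r$ contributes $O(r^{-2})$, uniformly in $j$. Hence both alternatives in \eqref{eqbad} fail for large $j$, which is a contradiction.
\end{proof}

% ***************************************************************************

\section{Proof of the Key Lemma}\label{seckey}

Take $L$ from the Geometric Lemma \ref{lemgeom}. By the $5r$-covering theorem, there are points $x_i\in\Bad_L\cap\{d\leq R\}$ such that, with $r_i=d(x_i)$, the balls $B(x_i,r_i/10)$ are disjoint and the balls $B(x_i,r_i/2)$ cover $\Bad_L\cap\{d\leq R\}$. The disjoint balls lie in $B(p,\Lambda+2R)$, and therefore
$$\sum_{r_i>1/L}r_i^n\leq L\sum_ir_i^{n+1}\leq C(R).$$
If $z\in W_L(x_i)$, then $d(z)/(L+1)\leq r_i\leq L\,d(z)$ and $|z-x_i|\leq L^2d(z)$. Comparing volumes again, we see that no point belongs to more than $C(n,L)$ of the sets $W_L(x_i)$. By Lemmas \ref{lemgeom} and \ref{lemw},
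$$\sum_{r_i\leq1/L}r_i^n\leq L\sum_i\int_{W_L(x_i)}w\,dz\lesssim\int w\,dz\lesssim1.$$
This proves Lemma \ref{keylemma}. \qed

% ***************************************************************************

\section{Proof of the Main Lemma \ref{mainlemma}}\label{secmain}

\subsection{Notation}

Fix $\eta>0$. In this section constants may also depend on $\eta$, and probabilities refer to $\PP^p$. By Lemma \ref{lemdecay} we can choose $R\geq\Lambda$ such that
\begin{equation}\label{eqR}
\PP^p\bigl(\tau<\infty,\ \rho(0)\geq R\bigr)\leq\eta/2.
\end{equation}
Let $L$ be the constant of the Key Lemma, and let $B(x_i,r_i/2)$ be the balls that it provides to cover $\Bad_L\cap\{d\leq3R\}$. By \eqref{eqD}, there is a constant $A\geq1$ such that
\begin{equation}\label{eqA}
\delta\lesssim D\quad\text{ and }\quad2L^2D\leq A\,\delta\qquad\text{in $\Omega\cap\{d\leq3R\}$.}
\end{equation}

Let $\Phi_s$ be the flow in $\Omega$ of the locally Lipschitz vector field $\nabla D/(1+|\nabla D|)$. Its speed is at most $1$, and
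\begin{equation}\label{eqflow}
\frac{d}{ds}\,D(\Phi_s(x))=\frac{|\nabla D|^2}{1+|\nabla D|}\,(\Phi_s(x))\geq0.
\end{equation}
So, in a finite time, a trajectory remains bounded and, by \eqref{eqD}, stays away from $\pom$. Hence $(s,x)\mapsto\Phi_s(x)$ is a well defined continuous map from $[0,\infty)\times\Omega$ to $\Omega$.

\subsection{Two auxiliary lemmas}

The first lemma selects the Brownian paths that we will use, and the second shows that the flow lifts them far enough from $\pom$.

\begin{lemma}\label{lempaths}
There is a constant $M\geq1$ such that, outside an event of probability at most $\eta$, every path with $\tau<\infty$ and $X_\tau\in F$ has the following properties:
\begin{itemize}
\item[(a)] $\rho(0)\leq R$;
\item[(b)] if $t<\tau$ and $|X_t-x_i|\leq2Ar_i$ for some $i$, then $\rho(t)\leq Mr_i$;
\item[(c)] $d(X_t)\leq2M\,\delta(X_t)$ for all $t<\tau$.
\end{itemize}
\end{lemma}

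\begin{proof}
Let $B_i=\overline B(x_i,2Ar_i)$. If $y_i\in F$ is a point nearest to $x_i$, then $B_i\subset\overline B(y_i,3Ar_i)$. The probability $q_i$ that $X$ visits $B_i$ before time $\tau$ satisfies
$$q_i\lesssim r_i^n.$$
Indeed, this is trivial if $3KAr_i>1$. Otherwise, the strong Markov property, Lemma \ref{lembourgain} and \eqref{eqdens} give $c_1q_i\leq\omega^p(B(y_i,3KAr_i))\lesssim r_i^n$.

If (b) fails for the index $i$, then $X$ visits $B_i$ before time $\tau$, and $\rho>Mr_i$ at the time of its first visit. Since $\delta\leq3Ar_i$ on $B_i$, the strong Markov property and Lemma \ref{lemdecay} show that this has probability at most $Cq_iM^{-\alpha}$.

Suppose now that (a) holds and that (c) fails at some time $t$. Then $d(X_t)\leq2R$ and $X_t\in S$. So $X_t\in B(x_i,r_i/2)$ for some $i$, and $\delta(X_t)<d(X_t)/(2M)\leq r_i/M$. Thus, before time $\tau$, the path visits the compact set
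$$Z_i=\overline B(x_i,r_i/2)\cap\{\delta\leq r_i/M\}\subset B_i.$$
It then ends in $F$, which is at distance at least $r_i/2$ from $Z_i$. Applying Lemma \ref{lemdecay} at the first visit to $Z_i$, we see that for each $i$ this too has probability at most $Cq_iM^{-\alpha}$.

Together with \eqref{eqR} and the Key Lemma, these estimates bound the probability of the exceptional event by
$$\frac\eta2+CM^{-\alpha}\sum_ir_i^n\leq\frac\eta2+C'M^{-\alpha},$$
where $C'$ does not depend on $M$. It suffices to take $M$ large.
\end{proof}

\begin{lemma}\label{lemlift}
If a path with $\tau<\infty$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}, then
$$\rho(t)\lesssim\delta\bigl(\Phi_{\rho(t)}(X_t)\bigr)\quad\text{ for all $t<\tau$.}$$
\end{lemma}

\begin{proof}
Write $x=X_t$ and $\rho=\rho(t)$. By (a), the trajectory of $x$ stays in $\{d\leq3R\}$ up to time $\rho$. Let $s$ be the first time in $[0,\rho]$ at which $|\nabla D(\Phi_s(x))|\leq1/L$, or $s=\rho$ if there is no such time, and let $z=\Phi_s(x)$. Since $D$ does not decrease along the flow, \eqref{eqA} gives
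$$\delta(x)\lesssim\delta(z)\lesssim\delta(\Phi_\rho(x)).$$
So it is enough to prove that $\rho\lesssim\delta(z)$. Before time $s$, the derivative in \eqref{eqflow} is at least $1/(2L^2)$. Hence
\begin{equation}\label{eqs}
|z-x|\leq s\leq2L^2D(z)\leq A\,\delta(z).
\end{equation}
If $s=\rho$, we are done. Otherwise $z\in\Bad_L$, and so $z\in B(x_i,r_i/2)$ for some $i$. Then $\frac12r_i\leq d(z)\leq\frac32r_i$, and \eqref{eqs} implies that $|x-x_i|\leq\frac32Ar_i+\frac12r_i\leq2Ar_i$. By (b), (c) and \eqref{eqs},
\[
\rho\leq Mr_i\leq2M\,d(z)\leq2M\bigl(d(x)+|z-x|\bigr)\leq2M\bigl(2M\,\delta(x)+A\,\delta(z)\bigr)\lesssim\delta(z).\qedhere
\]
\end{proof}

\subsection{The construction of the carrot curves}

Take a path with $\tau<\infty$ and $X_\tau\in F$ that satisfies (a), (b) and (c), and define
$$\beta(t)=\Phi_{\rho(t)}(X_t)\quad\text{for $0\leq t<\tau$},\qquad\beta(\tau)=X_\tau.$$
Since $|\beta(t)-X_t|\leq\rho(t)$, the path $\beta$ is continuous on $[0,\tau]$. By the same inequality and Lemma \ref{lemlift},
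$$\diam\beta([t,\tau])\leq3\rho(t)\lesssim\delta(\beta(t)).$$
We precede $\beta$ by the trajectory $\Phi_s(p)$, $0\leq s\leq\rho(0)$, which joins $p$ to $\beta(0)$. On this trajectory $\delta\gtrsim D\geq D(p)\gtrsim1$, while the combined path has diameter at most $4R$. So the combined path, which goes from $p$ to $X_\tau$, satisfies the hypothesis of Lemma \ref{lemdiam} with $J=J(n,C_0,\Lambda,\eta)$. Hence $X_\tau\in\Con(p,\lambda)$, with $\lambda=\lambda(n,C_0,\Lambda,\eta)$. By Lemma \ref{lempaths},
$$\omega^p\bigl(F\setminus\Con(p,\lambda)\bigr)=\PP^p\bigl(\tau<\infty,\ X_\tau\in F\setminus\Con(p,\lambda)\bigr)\leq\eta.$$
This proves the Main Lemma \ref{mainlemma}, and with it Theorem \ref{teo1}. \qed

% ***************************************************************************

\end{document}
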